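\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Lr}{\mathbb{L}_{2,\varrho}}
\newcommand{\Lloc}{\mathbb{L}_2^{loc}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short proof of the reflected BSDE representation of continuous
solutions of the parabolic obstacle problem in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem on semilinear parabolic
equations in divergence form with measurable coefficients and a continuous
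obstacle. The theorem says that the obstacle problem has a unique continuous
solution, that a reflected backward stochastic differential equation
represents it for every starting point, and that the penalization scheme
converges strongly. The simplification comes from proving continuity first,
using only a priori bounds and one stopping time. Convergence then follows
from Dini's theorem. One argument covers weighted and unweighted data, under
a slightly weaker assumption on the obstacle.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Key words:} reflected BSDE, obstacle problem, divergence
form operator, penalization, strong Feller property.}}

\section{Introduction}

This paper gives a short proof of the main theorem of Klimsiak \cite{K1},
which represents continuous solutions of a parabolic obstacle problem by
reflected backward stochastic differential equations (RBSDEs). Fix a
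measurable field $a$ of symmetric $d\times d$ matrices on
$Q_T=[0,T]\times\Rd$ with $\lambda I\le a\le\Lambda I$, where
$0<\lambda\le\Lambda$, and put
\[
A_t=\tfrac12\dv(a(t,\cdot)\nabla),\qquad \sigma=a^{1/2}.
\]
(For another measurable $\sigma$ with $\sigma\sigma^*=a$, read
$\sigma^*\nabla$ for $\sigma\nabla$ throughout.) Given a terminal value
$\varphi$, a generator $f$ and an obstacle $h$, one looks for a function $u$
and a positive Radon measure $\mu$ such that
\begin{equation}\label{op}
\partial_tu+A_tu=-f_u-\mu,\quad u(T)=\varphi,\quad u\ge h,\quad
\int_{Q_T}(u-h)\,d\mu=0,
\end{equation}
where $f_u=f(\cdot,\cdot,u,\sigma\nabla u)$.

The classical approach to such problems is through variational inequalities
\cite{BL}. RBSDEs were introduced in \cite{EKPPQ}, where they represent
viscosity solutions for operators in non-divergence form. Sobolev solutions
for operators with regular coefficients are treated in \cite{MX}. For the
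operator $A_t$, continuous solutions of \eqref{op} were constructed and
represented in \cite{K1}. Later papers deal with strong solutions \cite{K3},
measurable obstacles \cite{K2}, and two obstacles with measure data
\cite{KR}. They use the correspondence between measures and additive
functionals, and in their generality the representation holds outside an
exceptional set of starting points.

Let $(X,P_{s,x})$ be the diffusion generated by $A_t$, let $p$ be its
transition density, and let $\varrho(x)=(1+|x|^2)^{-\alpha}$ with
$\alpha\ge0$. Our hypotheses are as follows.
\begin{enumerate}
\item[(H1)] $\varphi\in\Lloc(\Rd)$, $h\in C(Q_T)$ and
$h(T,\cdot)\le\varphi$.
\item[(H2)] $f:Q_T\times\mathbb{R}\times\Rd\to\mathbb{R}$ is measurable,
$|f(\cdot,\cdot,0,0)|\le g$ for some $g\in\Lloc(Q_T)$, and for some $L>0$,
\[
|f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|).
\]
\item[(H3)] $\varphi\in\Lr(\Rd)$, $g\in\Lr(Q_T)$, and $h\le\psi$ a.e.\ for
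some $\psi\in W^{1,1}_{2,\varrho}(Q_T)$.
\item[(H4)] The following function is locally bounded on $[0,T)\times\Rd$:
\[
(s,x)\mapsto E_{s,x}\Big(\sup_{s\le t\le T}|h^+(t,X_t)|^2
+\int_s^T|g(t,X_t)|^2\,dt\Big).
\]
\end{enumerate}
We show that under (H1)--(H4) problem \eqref{op} has exactly one solution
with $u\in C([0,T)\times\Rd)\cap W^{0,1}_{2,\varrho}(Q_T)$. For every
starting point the solution $(Y,Z,K)$ of the associated RBSDE satisfies
$Y=u(\cdot,X)$ and $Z=\sigma\nabla u(\cdot,X)$, and $K$ corresponds to $\mu$.
Moreover, the solutions of
\begin{equation}\label{pen}
\partial_tu_n+A_tu_n=-f_{u_n}-n(h-u_n)^+,\qquad u_n(T)=\varphi
\end{equation}
converge to $u$ locally uniformly and in the energy norm. This contains
Theorems 3.1, 3.4 and 3.10 and Corollary 3.11 of \cite{K1}; see Remark
\ref{cover}. It gives slightly more, since $h^+$ need not have polynomial
growth and the convergence in the energy norm is global also when
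$\varrho=1$.

In \cite{K1} continuity of $u$ is deduced from convergence. For $\varrho=1$
the proof starts from the convergence theorem of \cite{EKPPQ} for penalized
BSDEs. That convergence is then made locally uniform in $(s,x)$ by means of
weak continuity of $P_{s,x}$ and uniform integrability. Weighted data require
a second construction, which involves truncation of the data, approximation
of the obstacle, stability of RBSDEs, and a fixed point argument for the
obstacle problem in a Fr\'echet space.

We reverse the order. The penalty does not act until $u_n(\cdot,X)$ reaches
the obstacle. Stopping at that time shows that the increasing limit $u$ of
$u_n$ satisfies, locally uniformly in $(s,x)$,
\[
|u(s,x)-E_{s,x}u(t,X_t)|\le
E_{s,x}\Big(\sup_{s\le\theta\le t}h(\theta,X_\theta)-u(t,X_t)\Big)^+
+C\sqrt{t-s}.
\]
The a priori bound gives $u\ge h$ almost everywhere, and this is enough to
make the right-hand side small. Since $E_{s,x}u(t,X_t)$ is continuous in
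$(s,x)$, so is $u$. Hence $u\ge h$ everywhere, and Dini's theorem supplies
the uniform convergence. We thus need neither the second construction nor
weak continuity of $P_{s,x}$, and we quote no result on RBSDEs or on obstacle
problems. Besides textbook stochastic calculus and Sobolev space theory, we
use only the Aronson--Nash estimates and Rozkosz's It\^o formula for the
linear equation with smooth data. They are stated as (F1) and (F2) below, and
both are also used in \cite{K1}.

The individual devices are known. Proving continuity by comparing a function
with its short-time averages is familiar from the theory of Kato classes
\cite{AS}. Palczewski and Stettner \cite{PS1,PS2} use it for value functions
of optimal stopping problems with strong Feller dynamics, and this is the
closest precedent we know for our continuity step. The stopping time, the
BSDE estimates and the pathwise use of Dini's theorem come from \cite{EKPPQ},
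and the contraction in exponentially weighted norms from \cite{EPQ}. Passing
from stochastic to Sobolev norms by integrating over the starting point goes
back to \cite{BaL,BM}. Uniqueness rests on the same energy argument as in
\cite{K1}, shortened by mollifying in space and time together. What we add is
the observation that continuity is available before any convergence theorem,
and the proof that results from it.

We use the following notation. Put $\hat Q_T=[0,T)\times\Rd$ and
$\breve Q_T=(0,T)\times\Rd$. The spaces $\Lr(\Rd)$ and $\Lr(Q_T)$ are the
$\mathbb{L}_2$ spaces with density $\varrho^2$, with norms
$\|\cdot\|_{2,\varrho}$ and $\|\cdot\|_{2,\varrho,T}$, and
$\langle\cdot,\cdot\rangle$ is the unweighted inner product on $\Rd$. Note
that $|\nabla\varrho|\le\alpha\varrho$. We write
$v\in W^{0,1}_{2,\varrho}$ if $v,\nabla v\in\Lr(Q_T)$, and
$v\in W^{1,1}_{2,\varrho}$ if also $\partial_tv\in\Lr(Q_T)$. The index
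$\varrho$ is dropped when $\varrho=1$. The energy space is
\[
\VV=W^{0,1}_{2,\varrho}\cap C([0,T],\Lr(\Rd)),\qquad
\|v\|_\VV^2=\sup_{0\le t\le T}\|v(t)\|_{2,\varrho}^2
+\|\nabla v\|_{2,\varrho,T}^2,
\]
and $W^{1,1}_{2,\varrho}$ embeds continuously in it. The subscript $0$ in
$C_0$, $C_0^\infty$ and $W^{1,1}_{2,0}$ means compact support in the
indicated set. Positive constants $c,C$ depend only on
$d,T,\lambda,\Lambda,\alpha,L$.

\section{Preliminary results}

\subsection{Diffusions and BSDEs}

Let $X$ be the canonical process on $C([0,T],\Rd)$. The first result we quote
is the following (see \cite{Ar,Na,R1,St}).
\begin{enumerate}
\item[(F1)] The fundamental solution $p(s,x,t,y)$ for $A_t$ is the transition
density of a Markov family $(X,P_{s,x})$, $(s,x)\in\hat Q_T$. It is jointly
continuous for $0\le s<t\le T$, and
\[
\frac{c}{(t-s)^{d/2}}\,e^{-C|x-y|^2/(t-s)}\le p(s,x,t,y)\le
\frac{C}{(t-s)^{d/2}}\,e^{-c|x-y|^2/(t-s)}.
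\]
\end{enumerate}
We set $p(s,x,t,y)=0$ for $t\le s$.

\begin{lemma}\label{gauss}
Let $0\le s<t\le T$.
\begin{enumerate}
\item[\rm(i)] For Borel $\phi\ge0$,
\[
c\int_{\Rd}\phi\varrho^2\,dx\le\int_{\Rd}E_{s,x}\phi(X_t)\,\varrho^2(x)\,dx
\le C\int_{\Rd}\phi\varrho^2\,dx.
\]
\item[\rm(ii)] If $\phi\in\Lr(\Rd)$, then $E_{s,x}\phi(X_t)$ and
$E_{s,x}\phi^2(X_t)$ are continuous in $(s,x)\in[0,t)\times\Rd$.
\item[\rm(iii)]
$P_{s,x}(\sup_{s\le\theta\le t}|X_\theta-x|>r)\le Ce^{-cr^2/(t-s)}$ for
$r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\varrho(x)/\varrho(y)$ and its inverse are at most
$2^\alpha(1+|x-y|^2)^\alpha$. By (F1), $\int p(s,x,t,y)\varrho^2(x)\,dx$ is
therefore comparable to $\varrho^2(y)$, which is (i). For $(s,x)$ in a
compact subset of $[0,t)\times\Rd$ the functions $p(s,x,t,\cdot)$ have a
common Gaussian majorant, so dominated convergence gives (ii).

For (iii), let $\tau$ be the first time in a given finite subset of $[s,t)$
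at which $|X-x|>r$, with $\tau=\infty$ if there is none. On $\{\tau<\infty\}$
we have $|X_t-x|>r/2$ or $|X_t-X_\tau|>r/2$. By (F1) and the Markov property,
each alternative has probability at most $Ce^{-cr^2/(t-s)}$. Now let the
finite set increase to a dense one.
\end{proof}

\begin{lemma}\label{crit}
Let $v:\hat Q_T\to\mathbb{R}$ be Borel, let $D$ be dense in $(0,T)$, and let
$v(t)\in\Lr(\Rd)$ for $t\in D$. Suppose that for every compact
$\Gamma\subset\hat Q_T$,
\[
\sup\{|v(s,x)-E_{s,x}v(t,X_t)|:\ (s,x)\in\Gamma,\ t\in D\cap(s,s+\delta)\}
\to0
\]
as $\delta\downarrow0$. Then $v\in C(\hat Q_T)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a compact neighbourhood of $(s_0,x_0)$ in $\hat Q_T$, and fix
$t\in D\cap(s_0,s_0+\delta)$. Near $(s_0,x_0)$, the function $v$ differs from
the continuous function $E_{s,x}v(t,X_t)$ by at most the above supremum.
Hence its oscillation at $(s_0,x_0)$ is zero.
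\end{proof}

Under $P_{s,x}$, let $M$ be the martingale part in the decomposition of $X-x$
into a martingale additive functional and an additive functional locally of
zero energy \cite[Theorem 2.1]{R2}. Then
$B=\int_s^\cdot\sigma^{-1}(\theta,X_\theta)\,dM_\theta$ is a Wiener process
for the completed natural filtration of $(X_t)_{t\ge s}$. Unless stated
otherwise, processes are indexed by $[s,T]$ and are progressively measurable
for this filtration. We write $S_t=h(t,X_t)$ and
\[
\|(Y,Z,K)\|_{s,x}^2=E_{s,x}\Big(\sup_t|Y_t|^2+\int_s^T|Z_t|^2\,dt
+\sup_t|K_t|^2\Big).
\]
All our equations have the form
\begin{equation}\label{bsde}
Y_t=Y_T+\int_t^TF_\theta\,d\theta+K_T-K_t-\int_t^TZ_\theta\,dB_\theta,
\quad t\in[s,T],\quad P_{s,x}\text{-a.s.},
\end{equation}
where $K$ is continuous and of finite variation, $K_s=0$, and
$\|(Y,Z,K)\|_{s,x}<\infty$.

\begin{definition}
Suppose \eqref{bsde} holds with $Y_T=\varphi(X_T)$ and
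$F_t=f(t,X_t,Y_t,Z_t)$. If $K=0$, then $(Y,Z)$ solves BSDE$(\varphi,f)$. If
$K$ is increasing, $Y\ge S$ and $\int_s^T(Y_t-S_t)\,dK_t=0$, then $(Y,Z,K)$
solves RBSDE$(\varphi,f,h)$.
\end{definition}

\begin{lemma}\label{est}
Let \eqref{bsde} hold with $|F|\le G+L(|Y|+|Z|)$. Suppose that
$Y_t\,dK_t\le dR_t$ for an increasing, not necessarily adapted, process $R$
with $R_s=0$. Then
\[
\|(Y,Z,K)\|_{s,x}^2\le CE_{s,x}\Big(Y_T^2+\int_s^TG_t^2\,dt+R_T\Big).
\]
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{align}\label{ito}
e^{\gamma t}Y_t^2+\int_t^Te^{\gamma\theta}(\gamma Y_\theta^2+|Z_\theta|^2)
\,d\theta
&=e^{\gamma T}Y_T^2+2\int_t^Te^{\gamma\theta}Y_\theta
(F_\theta\,d\theta+dK_\theta)\nonumber\\
&\quad-2\int_t^Te^{\gamma\theta}Y_\theta Z_\theta\,dB_\theta .
\end{align}
The last term has mean zero by the Burkholder--Davis--Gundy inequality. For
$\gamma=1+2L+2L^2$ we have $2YF\le G^2+\gamma Y^2+\frac12|Z|^2$, so
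\[
Y_t^2+\frac12\int_t^T|Z_\theta|^2\,d\theta\le
\Theta-2\int_t^Te^{\gamma\theta}Y_\theta Z_\theta\,dB_\theta,
\]
where $\Theta=e^{\gamma T}(Y_T^2+\int_s^TG_t^2\,dt+2R_T)$. Taking
expectations gives $E_{s,x}\int_s^T|Z_t|^2\,dt\le2E_{s,x}\Theta$. Taking the
supremum first and using the Burkholder--Davis--Gundy inequality gives
\[
E_{s,x}\sup_tY_t^2\le E_{s,x}\Theta+\frac12E_{s,x}\sup_tY_t^2
+CE_{s,x}\int_s^T|Z_t|^2\,dt.
\]
This bounds $Y$, and the bound for $K$ is read off from \eqref{bsde}.
\end{proof}

For $u\in W^{0,1}_{2,loc}(Q_T)\cap C([0,T],\Lloc(\Rd))$ and a test function
$\eta$ put
\[
\ell_t(u,\eta)=\langle u(t),\eta(t)\rangle-\langle\varphi,\eta(T)\rangle
+\int_t^T\Big(\langle u,\partial_\theta\eta\rangle
+\frac12\langle a\nabla u,\nabla\eta\rangle-\langle f_u,\eta\rangle\Big)
d\theta .
\]

\begin{definition}
Such a function $u$ is a weak solution of PDE$(\varphi,f)$ if
$\ell_t(u,\eta)=0$ for all $t\in[0,T]$ and $\eta\in W^{1,1}_{2,0}(Q_T)$. We
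call it \emph{regular} if moreover $u\in\VV\cap C(\hat Q_T)$, $u(T)=\varphi$,
and $(u(\cdot,X),\sigma\nabla u(\cdot,X))$ solves BSDE$(\varphi,f)$ under
$P_{s,x}$ for every $(s,x)\in\hat Q_T$.
\end{definition}

If $v$ is a difference of regular solutions, then Lemma \ref{gauss}(i) gives
\begin{equation}\label{transfer}
\|v\|_\VV^2\le C\int_{\Rd}
\|(v(\cdot,X),\sigma\nabla v(\cdot,X),0)\|_{0,x}^2\,\varrho^2(x)\,dx.
\end{equation}
The second result we quote is a special case of \cite[Proposition 5.1]{R2}.
\begin{enumerate}
\item[(F2)] If $\varphi\in C_0^\infty(\Rd)$ and
$F\in C_0^\infty(\breve Q_T)$, then the linear problem PDE$(\varphi,F)$ has a
regular solution (for $\varrho=1$, and hence for every $\varrho$).
\end{enumerate}
Let $\HH$ be the space of all $F\in\Lr(Q_T)$ such that
$E_{s,x}\int_s^TF^2(t,X_t)\,dt$ is locally bounded on $\hat Q_T$.

\begin{proposition}\label{cauchy}
If $\varphi\in\Lr(\Rd)$ and {\rm(H2)} holds with $g\in\HH$, then
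{\rm PDE}$(\varphi,f)$ has a regular solution.
\end{proposition}

\begin{proof}
\emph{Step 1. The linear case $f=F\in\HH$.} Put $v_F(T)=\varphi$ and
\[
v_F(s,x)=E_{s,x}\Big(\varphi(X_T)+\int_s^TF(t,X_t)\,dt\Big),\qquad
(s,x)\in\hat Q_T .
\]
By Lemma \ref{gauss}(i),
\begin{equation}\label{lin}
\sup_t\|v_F(t)\|_{2,\varrho}\le
C(\|\varphi\|_{2,\varrho}+\|F\|_{2,\varrho,T}).
\end{equation}
By the Markov property,
\[
|v_F(s,x)-E_{s,x}v_F(t,X_t)|^2\le
(t-s)E_{s,x}\int_s^TF^2(\theta,X_\theta)\,d\theta,
\]
so $v_F\in C(\hat Q_T)$ by Lemma \ref{crit}.

Fix $(s,x)$. Choose $\varphi_k\in C_0^\infty(\Rd)$ and
$F_k\in C_0^\infty(\breve Q_T)$ converging to $\varphi$ and $F$ in the
$\mathbb{L}_2$ spaces with densities $\varrho^2+p(s,x,T,\cdot)$ and
$\varrho^2+p(s,x,\cdot,\cdot)$, respectively. Let $v_k$ be the solutions
given by (F2). By Lemma \ref{est}, \eqref{transfer} and Lemma
\ref{gauss}(i), they form a Cauchy sequence in $\VV$. Its limit is $v_F$, by
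\eqref{lin} applied to $\varphi-\varphi_k$ and $F-F_k$. So $v_F\in\VV$ is a
weak solution.

By Lemma \ref{est} again, $(v_k(\cdot,X),\sigma\nabla v_k(\cdot,X))$
converges under $P_{s,x}$ to a solution $(Y,Z)$ of BSDE$(\varphi,F)$. Since
$X_t$ has a density for $t>s$, we have $Z=\sigma\nabla v_F(\cdot,X)$
$dt\otimes P_{s,x}$-a.e., and $Y_t=v_F(t,X_t)$ a.s.\ for each $t\in(s,T]$.
Both sides of the last equality are continuous on $[s,T)$, so almost surely
it holds for all $t\in[s,T]$.

\emph{Step 2. The general case.} By Step 1 and Lemmas \ref{est} and
\ref{gauss}(ii), the formula $\Phi(F)=f_{v_F}$ defines a map of $\HH$ into
itself. Put $\gamma=1+8L^2$ and
$|F|_{s,x}^2=E_{s,x}\int_s^Te^{\gamma t}F^2(t,X_t)\,dt$. Apply \eqref{ito} to
the pair $(Y,Z)$ associated with $v_F-v_{F'}$, and use
$2yq\le8L^2y^2+q^2/(8L^2)$. This gives
\[
|\Phi(F)-\Phi(F')|_{s,x}^2\le
2L^2E_{s,x}\int_s^Te^{\gamma t}(Y_t^2+|Z_t|^2)\,dt
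\le\frac14|F-F'|_{s,x}^2 .
\]
So $\Phi$ is also a contraction for the norm
$(\int|F|_{0,x}^2\varrho^2(x)\,dx)^{1/2}$, which is equivalent to that of
$\Lr(Q_T)$ by Lemma \ref{gauss}(i). The iterates $\Phi^k(0)$ therefore
converge in $\Lr(Q_T)$ to some $F$, and $|F|_{s,x}\le2|\Phi(0)|_{s,x}$ by
Fatou's lemma. Hence $F\in\HH$ and $\Phi(F)=F$, and $v_F$ is the required
solution.
\end{proof}

\subsection{The obstacle problem}

We use the notion of solution from \cite{K1}.

\begin{definition}
Let $u\in W^{0,1}_{2,loc}(Q_T)\cap C([0,T],\Lloc(\Rd))$ and let $\mu$ be a
positive Radon measure on $Q_T$. The pair $(u,\mu)$ solves OP$(\varphi,f,h)$
if
\begin{enumerate}
\item[(a)] $\ell_t(u,\eta)=\int_{[t,T]\times\Rd}\eta\,d\mu$ for all
$t\in[0,T]$ and $\eta\in W^{1,1}_{2,0}(Q_T)$,
\item[(b)] $u\ge h$ on $Q_T$,
\item[(c)] $\int_{Q_T}(u-h)\,d\mu=0$,
\item[(d)] $\mu(\{t\}\times\Rd)=0$ for all $t\in[0,T]$.
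\end{enumerate}
\end{definition}

In (a) one takes the quasi-continuous version of $\eta$. The capacity of a
compact set $\Gamma\subset\breve Q_T$ is here the infimum of
$\int(|\partial_t\eta|^2+|\nabla\eta|^2)\,dt\,dx$ over all
$\eta\in C_0^\infty(\breve Q_T)$ with $\eta\ge\mathbf{1}_\Gamma$; see
\cite[Chapter 2]{FOT} for these notions.

The next estimate will give uniqueness, monotonicity of $\{u_n\}$ and the
energy bound for $\{u_n\}$.

\begin{lemma}\label{energy}
Let $w\in W^{0,1}_{2,\varrho}\cap C([0,T],\Lloc(\Rd))$ satisfy
\[
\partial_tw+A_tw+\dv b=-F-\nu
\]
in distributions on $\breve Q_T$. Here $|F|\le G+L(|w|+|\sigma\nabla w|)$,
$G,|b|\in\Lr(Q_T)$, and $\nu$ is a difference of positive Radon measures with
$w^+\nu\le0$. Assume that either $w\in C(\breve Q_T)$ or $\nu$ has a density
in $\Lloc(Q_T)$. Then
\[
\|w^+\|_\VV\le C(\|w^+(T)\|_{2,\varrho}+\|G\|_{2,\varrho,T}
+\|b\|_{2,\varrho,T}).
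\]
\end{lemma}

\begin{proof}
Put $J=\frac12a\nabla w+b$ and take $0\le\zeta\in C_0^\infty(\breve Q_T)$.
Let the subscript $\varepsilon$ denote convolution in $(t,x)$ with an even
mollifier. Multiplying the mollified equation by $\zeta(w_\varepsilon)^+$ and
integrating over $Q_T$, we get for small $\varepsilon$
\[
\frac12\int|(w_\varepsilon)^+|^2\partial_t\zeta
+\int J_\varepsilon\cdot\nabla(\zeta(w_\varepsilon)^+)
=\int F_\varepsilon\zeta(w_\varepsilon)^+
+\int(\zeta(w_\varepsilon)^+)_\varepsilon\,d\nu .
\]
As $\varepsilon\to0$, $\zeta(w_\varepsilon)^+\to\zeta w^+$ in $W_2^{0,1}$,
and also uniformly if $w$ is continuous. Under either assumption the last
term tends to $\int\zeta w^+\,d\nu\le0$. Hence
\[
\frac12\int|w^+|^2\partial_t\zeta+\int J\cdot\nabla(\zeta w^+)
\le\int F\zeta w^+ .
\]
Take $\zeta(\theta,x)=\beta(\theta)\chi(x/r)\varrho^2(x)$, where $\chi$ is a
smooth cutoff equal to $1$ near the origin. Let $\beta$ approximate
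$\mathbf{1}_{(t,T)}$, and then let $r\to\infty$. We obtain
\[
\frac12\|w^+(t)\|_{2,\varrho}^2
+\int_t^T\langle J,\nabla(\varrho^2w^+)\rangle\,d\theta
\le\frac12\|w^+(T)\|_{2,\varrho}^2
+\int_t^T\langle F,\varrho^2w^+\rangle\,d\theta .
\]
Only the set $\{w>0\}$ contributes to the integrals, and there
$\nabla w=\nabla w^+$. Ellipticity and Young's inequality now give
\begin{align*}
\|w^+(t)\|_{2,\varrho}^2
&+\frac\lambda2\int_t^T\|\nabla w^+\|_{2,\varrho}^2\,d\theta\\
&\le\|w^+(T)\|_{2,\varrho}^2+C\int_t^T(\|w^+\|_{2,\varrho}^2
+\|G\|_{2,\varrho}^2+\|b\|_{2,\varrho}^2)\,d\theta,
\end{align*}
and Gronwall's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{closure}
Assume {\rm(H2)} and {\rm(H3)}. Let $(u_n,\mu_n)$ satisfy {\rm(a)}, where
$\mu_n\ge0$ has a density in $\Lr(Q_T)$, and let $u_n\to u$ in $\VV$. Then
there is a positive Radon measure $\mu$ such that $(u,\mu)$ satisfies
{\rm(a)} and {\rm(d)}, $\int\xi\,d\mu_n\to\int\xi\,d\mu$ for
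$\xi\in C_0(Q_T)$, and
\begin{equation}\label{dual}
\Big|\int_{Q_T}\eta\varrho^2\,d(\mu_n-\mu)\Big|\le
C\|u_n-u\|_\VV\|\eta\|_{W^{1,1}_{2,\varrho}},\qquad
\eta\in W^{1,1}_{2,\varrho}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $\ell_t$, the functional
$\eta\mapsto\ell_t(u,\varrho^2\eta)$ is bounded on $W^{1,1}_{2,\varrho}$, and
\begin{equation}\label{ell}
|\ell_t(u_n,\varrho^2\eta)-\ell_t(u,\varrho^2\eta)|\le
C\|u_n-u\|_\VV\|\eta\|_{W^{1,1}_{2,\varrho}}.
\end{equation}
In particular $\int\eta\,d\mu_n$ converges for $\eta\in C_0^\infty(Q_T)$.
Being positive, the measures $\mu_n$ then converge on $C_0(Q_T)$ to a Radon
measure $\mu$.

Let $\eta\ge0$ be Lipschitz with compact support in $Q_T$. The time marginals
of $\eta\mu_n$ converge weakly to that of $\eta\mu$. Their distribution
functions converge on $[0,T]$ to $\ell_0(u,\eta)-\ell_t(u,\eta)$, which is
continuous in $t$ and vanishes at $t=0$. This is therefore the distribution
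function of the limit. Since $\ell_T(u,\eta)=0$, we obtain (d), and (a) for
Lipschitz test functions.

Testing with $\varrho^2|\eta|$ shows that
$\int|\eta|\varrho^2\,d\mu\le\kappa\|\eta\|_{W^{1,1}_{2,\varrho}}$ for some
$\kappa$ and all $\eta\in C_0^\infty(Q_T)$. Together with Poincar\'e's
inequality in $t$, this shows that $\mu$ does not charge sets of capacity
zero. Every $\eta\in W^{1,1}_{2,\varrho}$ is a limit, in norm and
quasi-everywhere, of functions in $C_0^\infty(Q_T)$, and by the same bound
these converge to $\eta$ in $\mathbb{L}_1(\varrho^2\mu)$. So (a) holds for
all test functions $\varrho^2\eta$ with $\eta\in W^{1,1}_{2,\varrho}$. The
same is true for $(u_n,\mu_n)$, and \eqref{dual} follows from \eqref{ell}.
\end{proof}

\section{Uniqueness, existence and stochastic representation}

\begin{theorem}\label{uniq}
Under {\rm(H1)} and {\rm(H2)}, any two solutions of {\rm OP}$(\varphi,f,h)$
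whose first components lie in $C(\breve Q_T)\cap W^{0,1}_{2,\varrho}$
coincide.
\end{theorem}

\begin{proof}
Let $(u_1,\mu_1)$ and $(u_2,\mu_2)$ be such solutions and put $w=u_1-u_2$. By
(a) and (d), $w(T)=0$. By (b), $w^+\le u_1-h$, and by (c) the right-hand side
vanishes $\mu_1$-a.e. So $w^+(\mu_1-\mu_2)\le0$, and Lemma \ref{energy} with
$G=0$ and $b=0$ gives $w^+=0$. By symmetry $u_1=u_2$, and then $\mu_1=\mu_2$
by (a).
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Then {\rm OP}$(\varphi,f,h)$ has a unique solution
$(u,\mu)$ with $u\in\VV\cap C(\hat Q_T)$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] For every $(s,x)\in\hat Q_T$, {\rm RBSDE}$(\varphi,f,h)$ has a
unique solution $(Y,Z,K)$ under $P_{s,x}$. Almost surely $Y_t=u(t,X_t)$ for
all $t\in[s,T]$, and $Z=\sigma\nabla u(\cdot,X)$ holds
$dt\otimes P_{s,x}$-a.e. For all $\xi\in C_b(Q_T)$,
\begin{equation}\label{revuz}
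E_{s,x}\int_s^T\xi(t,X_t)\,dK_t=\int_{Q_T}\xi(t,y)p(s,x,t,y)\,d\mu(t,y).
\end{equation}
\item[\rm(ii)] Problem \eqref{pen} has a unique weak solution $u_n\in\VV$,
and $u_n\in C(\hat Q_T)$. The sequence $u_n$ increases to $u$, and converges
locally uniformly on $\hat Q_T$ and in $\VV$.
\item[\rm(iii)] The measures $d\mu_n=n(h-u_n)^+\,dt\,dx$ converge to $\mu$ on
$C_0(Q_T)$, and in the norm of $(W^{1,1}_{2,\varrho})^*$ for the pairing
$\int\eta\varrho^2\,d\mu$. For every $(s,x)\in\hat Q_T$, the measures
$p(s,x,\cdot,\cdot)\mu_n$ converge to $p(s,x,\cdot,\cdot)\mu$ on $C_b(Q_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $N=N(s,x)\ge0$ by
\[
N^2=E_{s,x}\Big(\varphi^2(X_T)+\int_s^Tg^2(t,X_t)\,dt+\sup_t|S_t^+|^2\Big).
\]
By (H4) and Lemma \ref{gauss}(ii), $N$ is locally bounded on $\hat Q_T$.

\medskip\noindent
\emph{Step 1. A priori bounds.} Since $g,h^+\in\HH$, Proposition
\ref{cauchy} applies to the generator $f+n(h-y)^+$ and gives a regular
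solution $u_n$ of \eqref{pen}. If $n\le m$, then $\mu_n\le\mu_m$ on
$\{u_n>u_m\}$, so Lemma \ref{energy} with $w=u_n-u_m$ gives $u_n\le u_m$.
With $m=n$ the same argument gives uniqueness for \eqref{pen}.

Next, $\mu_n$ is positive and vanishes on $\{u_n>\psi\}$. So Lemma
\ref{energy} applies to both functions $w=\pm(u_n-\psi)$, with
$\nu=\pm\mu_n$, $b=\pm\frac12a\nabla\psi$ and
$G=g+|\partial_t\psi|+L(|\psi|+|\sigma\nabla\psi|)$. Thus
\begin{equation}\label{boundV}
\sup_n\|u_n\|_\VV<\infty .
\end{equation}

Under $P_{s,x}$ the processes
\[
Y^n=u_n(\cdot,X),\qquad Z^n=\sigma\nabla u_n(\cdot,X),\qquad
K^n=n\int_s^\cdot(S_t-Y^n_t)^+\,dt
\]
satisfy \eqref{bsde} with $F=f_{u_n}(\cdot,X)$. The measure $dK^n$ is carried
by $\{Y^n<S\}$, so $Y^n\,dK^n\le(\sup_tS_t^+)\,dK^n$. By Lemma \ref{est}, the
finite number $q=\|(Y^n,Z^n,K^n)\|_{s,x}$ satisfies $q^2\le C(N^2+Nq)$.
Therefore
\begin{equation}\label{bound}
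\|(Y^n,Z^n,K^n)\|_{s,x}\le CN(s,x).
\end{equation}

Put $u=\sup_nu_n$. By \eqref{boundV}, \eqref{bound} and Fatou's lemma, $u$ is
finite, $u(t)\in\Lr(\Rd)$ for all $t$, and $E_{s,x}u^2(t,X_t)\le CN^2$ for
$t\ge s$. Moreover, for every $n$,
\[
nE_{0,0}\int_0^T(h-u)^+(t,X_t)\,dt\le E_{0,0}K^n_T\le CN(0,0).
\]
Since $p(0,0,t,y)>0$ for $t>0$, it follows that $u\ge h$ a.e. Hence the set
$D$ of all $t\in(0,T)$ such that $u(t)\ge h(t)$ a.e.\ is dense.

\medskip\noindent
\emph{Step 2. Continuity of $u$.} Fix $(s,x)$ and $t=s+\delta\in D$ with
$\delta>0$. Put
\[
S^*=\sup_{s\le\theta\le t}S_\theta,\qquad
\tau=\inf\{\theta\ge s:Y^n_\theta\le S_\theta\}\wedge t .
\]
Then $K^n_\tau=0$ and $Y^n_\tau\le Y^n_t\vee S^*$. By \eqref{bound},
$E_{s,x}\int_s^t|f_{u_n}(\theta,X_\theta)|\,d\theta\le CN\sqrt\delta$. Taking
expectations in the equation for $Y^n$, once on $[s,t]$ and once on
$[s,\tau]$, we get
\[
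E_{s,x}Y^n_t-CN\sqrt\delta\le u_n(s,x)\le
E_{s,x}(Y^n_t\vee S^*)+CN\sqrt\delta .
\]
By monotone convergence,
\begin{equation}\label{key}
|u(s,x)-E_{s,x}u(t,X_t)|\le E_{s,x}(S^*-u(t,X_t))^++CN\sqrt\delta .
\end{equation}

The variable $(S^*-u(t,X_t))^+$ has second moment at most $CN^2$. It is also
a.s.\ at most $S^*-S_t$, because $t\in D$ and $X_t$ has a density. On the
event $\{\sup_{s\le\theta\le t}|X_\theta-x|\le\delta^{1/4}\}$ it is therefore
at most the oscillation $\omega(s,x,\delta)$ of $h$ on
$[s,s+\delta]\times\{y:|y-x|\le\delta^{1/4}\}$. On the complement we use the
Cauchy--Schwarz inequality and Lemma \ref{gauss}(iii). So the right-hand side
of \eqref{key} is at most
\[
\omega(s,x,\delta)+CN(s,x)\big(e^{-c/\sqrt\delta}+\sqrt\delta\,\big).
\]
This tends to $0$ with $\delta$, uniformly on compact subsets of $\hat Q_T$.
By Lemma \ref{crit}, $u\in C(\hat Q_T)$.

By Dini's theorem, $u_n\to u$ locally uniformly on $\hat Q_T$. Also, the
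inequality $u\ge h$ now holds everywhere on $\hat Q_T$, and by (H1) it holds
at $t=T$. This is (b).

\medskip\noindent
\emph{Step 3. The reflected equation.} Almost surely the functions
$(S-Y^n)^+$ are continuous on $[s,T]$, and by (b) they decrease to $0$ at
every point. By Dini's theorem, $\Delta_n=\sup_t(S_t-Y^n_t)^+\to0$ a.s. Since
$\Delta_n\le\sup_tS_t^++\sup_t|Y^1_t|$, the numbers
$e_n(s,x)=(E_{s,x}\Delta_n^2)^{1/2}$ are at most $CN$ and tend to $0$. For
$m\ge n$,
\[
(Y^m-Y^n)\,d(K^m-K^n)\le(Y^m-Y^n)\,dK^m\le\Delta_n\,dK^m .
\]
Lemma \ref{est} with $G=0$ and \eqref{bound} therefore give
\begin{equation}\label{cau}
\|(Y^m-Y^n,Z^m-Z^n,K^m-K^n)\|_{s,x}^2\le CN(s,x)\,e_n(s,x).
\end{equation}
So $(Y^n,Z^n,K^n)$ converges to a triple $(Y,Z,K)$ with $Y=u(\cdot,X)\ge S$
and with $K$ continuous and increasing. By (H2) the triple satisfies
\eqref{bsde} with $F_t=f(t,X_t,Y_t,Z_t)$. Along a subsequence $Y^n$ and $K^n$
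converge uniformly a.s., whence
\[
0\le\int_s^T(Y_t-S_t)\,dK_t=\lim_n\int_s^T(Y^n_t-S_t)\,dK^n_t\le0 .
\]
Thus $(Y,Z,K)$ solves RBSDE$(\varphi,f,h)$. If $(Y',Z',K')$ is another
solution, then $(Y-Y')\,d(K-K')\le0$, and the two coincide by Lemma
\ref{est}.

\medskip\noindent
\emph{Step 4. Convergence in $\VV$.} We first check that
$N(0,\cdot)\in\Lr(\Rd)$. (A related criterion for measurable obstacles is
given in \cite{K2}.) Write the equation for $Y^n$ forward from time $0$ and
drop the term $-K^n_t\le0$. Doob's inequality gives
\[
E_{0,x}\sup_t|(Y^n_t)^+|^2\le C\Big(u_n^2(0,x)
+E_{0,x}\int_0^T(|f_{u_n}|^2+|\nabla u_n|^2)(t,X_t)\,dt\Big).
\]
By Lemma \ref{gauss}(i) and \eqref{boundV}, the integral of the right-hand
side against $\varrho^2\,dx$ is bounded in $n$. As $n\to\infty$, the
left-hand side increases to a limit not smaller than
$E_{0,x}\sup_t|S_t^+|^2$. So this term of $N^2(0,x)$ is integrable against
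$\varrho^2\,dx$. The other two are integrable by (H3) and Lemma
\ref{gauss}(i).

Now \eqref{transfer}, \eqref{cau} and dominated convergence yield
\[
\sup_{m\ge n}\|u_m-u_n\|_\VV^2\le
C\int_{\Rd}N(0,x)\,e_n(0,x)\,\varrho^2(x)\,dx\to0 .
\]
Hence $u\in\VV$ and $u_n\to u$ in $\VV$, which completes (ii). Along a
subsequence $\nabla u_n\to\nabla u$ a.e. Since $X_t$ has a density, it
follows that $Z=\sigma\nabla u(\cdot,X)$ $dt\otimes P_{s,x}$-a.e., for every
$(s,x)\in\hat Q_T$.

\medskip\noindent
\emph{Step 5. The measure.} Lemma \ref{closure} provides $\mu$, conditions
(a) and (d), and the first two convergences in (iii). For $\xi\in C_b(Q_T)$,
\begin{equation}\label{last}
\int_{Q_T}\xi\,p(s,x,\cdot,\cdot)\,d\mu_n
=E_{s,x}\int_s^T\xi(t,X_t)\,dK^n_t\to E_{s,x}\int_s^T\xi(t,X_t)\,dK_t,
\end{equation}
because $K^n\to K$ uniformly in probability and $K^n_T$ is bounded in
$\mathbb{L}_2(P_{s,x})$. If $\xi\in C_0((s,T)\times\Rd)$, then
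$\xi\,p(s,x,\cdot,\cdot)\in C_0(Q_T)$, and \eqref{last} gives \eqref{revuz}.
So the measures defined by the two sides of \eqref{revuz} agree on
$(s,T)\times\Rd$. Neither charges the complement of this strip, by (d) and
the continuity of $K$. Hence \eqref{revuz} holds for every Borel $\xi$ that
is bounded or nonnegative. Together with \eqref{last}, this completes (i) and
(iii).

Finally, take $(s,x)=(0,0)$ and $\xi=u-h$ in \eqref{revuz}. The left-hand
side is zero, $p(0,0,t,y)>0$ for $t>0$, and $\mu(\{0\}\times\Rd)=0$. This
gives (c). So $(u,\mu)$ solves OP$(\varphi,f,h)$, and it is unique by Theorem
\ref{uniq}.
\end{proof}

\begin{remark}\label{cover}
Both existence theorems of \cite{K1} are special cases of Theorem \ref{main}.
Their hypotheses include (H1), (H2), the conditions on $\varphi$ and $g$ in
(H3) and (H4), and a bound $h\le\kappa(1+|x|^2)^\beta$ with $\kappa>0$ and
$\beta\ge0$. By Lemma \ref{gauss}(iii), all moments of $\sup_t|X_t-x|$ are
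bounded uniformly in $(s,x)$, so this bound gives the rest of (H4). In
\cite[Theorem 3.4]{K1}, $\varrho=1$ and a majorant $\psi\in W^{1,1}_2$ is
assumed. In \cite[Theorem 3.10]{K1} it is assumed that
$(1+|x|^2)^\beta\in\Lr(\Rd)$. There we take $\psi=\kappa(1+|x|^2)^\beta$,
which lies in $W^{1,1}_{2,\varrho}$ because $|\nabla\psi|\le\beta\psi$. The
convergence written $\mu_n\Rightarrow\mu$ in \cite{K1} is convergence on
$C_0(Q_T)$; the measure $\mu$ need not be finite.
\end{remark}

\begin{remark}
The introduction of \cite{K1} summarizes the result for obstacles
$h\in\Lr(Q_T)$ of polynomial growth, without mentioning a majorant. Theorem
\ref{main} covers these obstacles once $\alpha$ is taken large enough, and in
general $\alpha$ does have to be enlarged. For example, let $\varphi=0$,
$f=0$ and $h(t,x)=(1-e^{|x|}|2t/T-1|)^+$. Then $h$ is bounded and belongs to
$\mathbb{L}_2(Q_T)$. But $u(s,x)\ge E_{s,x}h(T/2,X_{T/2})=1$ for $s\le T/2$,
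so $u\notin\mathbb{L}_2(Q_T)$.
\end{remark}

\end{document}
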